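\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hH}{\widehat H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\herm}[2]{\langle #1,#2\rangle}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}
\title{Uniformly bounded Picard--Fuchs system for Abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Hamiltonian of degree $n+1$, regular at infinity and with
critical values in the unit disk, we construct a Picard--Fuchs system
$(t-A)\dot I=BI$ of the minimal size $n^2$, with $B$ diagonal, $\|B\|<2$
and $\|A\|\le 100(n+1)^2$. Nothing is assumed about the coefficients of
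the Hamiltonian: the bound persists when critical values collide and when
the principal homogeneous part degenerates. The proof rests on an
analog of the area theorem for univalent functions.

In the second part we show, in any number of variables, that the critical
values control the lower order terms of a polynomial. The bound is simply
exponential in the degree and polynomial in the norm of the principal
part, and neither type of growth can be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Tangential Hilbert problem, Picard--Fuchs systems and critical
values}

We prove that the size of the coefficients of the Picard--Fuchs system is
governed by the critical values of the Hamiltonian alone, with a constant
quadratic in the degree. This is the equivariant estimate that was missing
in the work of Novikov and Yakovenko \cite{NY}. We also determine the order
of growth in their problem on the non-homogeneity of polynomials.

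\subsection{Abelian integrals and their zeros}
Let $H(x,y)$ be a polynomial of degree $n+1$ with principal homogeneous
part $\hH$. It is \emph{regular at infinity} if $\hH$ has an isolated
critical point. In that case $H$ has $\mu=n^2$ critical points, counted
with multiplicity, and the \emph{Abelian integrals}
$I(t)=\oint_{H=t}\omega$ of polynomial 1-forms ramify only over the set
$\Sigma$ of critical values.

The tangential Hilbert 16th problem asks how many isolated zeros $I$ can
have. Finiteness is due to Khovanskii and Varchenko \cite{Kh,Va}, and a
double exponential bound to Binyamini, Novikov and Yakovenko \cite{BNY}.
Recently Dong, Liu and Sun \cite{DLS} obtained the bound $13n^{12}$ for
forms with coefficients of degree at most $2n$. The true order of growth
is not determined here, and we do not improve the bound of \cite{DLS}. Our
subject is the two quantitative questions on which the approach of
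\cite{NY} stopped.

\subsection{Explicit Picard--Fuchs systems}
In \cite{NY} the integrals of $n(2n-1)$ monomial forms are shown to
satisfy a system
\begin{equation}\label{pf}
 (t-A)\dot I=BI
\end{equation}
with constant matrices of norm at most $6n(n+1)^{n+1}$. This requires
$\hH$ to be normalized (``quasimonic'') and the remaining coefficients of
$H$ to be bounded. Yakovenko \cite{Ya} extended the division procedure to
all parameters of $H$. Novikov \cite{No} derived a system of size $\mu$
and showed that for monomial forms it need not have the shape \eqref{pf}.
Bases of size $\mu$ that do give this shape exist by the work of M.~Saito
and Sabbah \cite{Sai,Sab}, which provides no estimates.

The natural normalization is by the position of $\Sigma$. As shown in
\cite[\S5]{NY}, it does not bound the coefficients of $H$ uniformly: they
may explode when linear factors of $\hH$ merge. It was suggested there
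that the system \eqref{pf} then undergoes a singular perturbation.

\subsection{Uniform bound: the first main result}
For suitably chosen forms no explosion occurs. Denote by $\Lambda^j$ the
space of polynomial $j$-forms on $\C^2$, graded so that $x,y,dx,dy$ have
degree one. The norm of a matrix is its Hermitian operator norm.

\begin{Thm}\label{main}
Let $H$ be a polynomial of degree $n+1\ge3$, regular at infinity, with all
critical values in the closed unit disk. There are forms
$\omega_1,\dots,\omega_\mu\in\Lambda^1$ of degree $\le 2n$, whose
differentials form a basis of $\Lambda^2/dH\wedge\Lambda^1$, such that the
column $I(t)$ of their integrals over any continuous family of cycles
satisfies \eqref{pf} with
\[
 B=\operatorname{diag}\Bigl(\frac{\deg\omega_i}{n+1}\Bigr),
 \qquad \|A\|\le 100\,(n+1)^2 .
\]
\end{Thm}

The condition on $\Sigma$ is met after multiplying $H$ by a constant. By
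Gavrilov's theorem \cite{Ga}, the integrals of the $\omega_i$ generate all
Abelian integrals over $\C[t]$. Since the spectrum of $A$ is $\Sigma$,
each of the two matrices separately can be made bounded by a change of
basis. The theorem asserts that this can be done for both at once.

\subsection{Geometry of critical values: the second main result}
For a polynomial $P$ let $\|P\|$ be the sum of the moduli of its
coefficients. The \emph{effective nonhomogeneity} of $H$ is
$\varkappa(H)=\inf_c\|H(\cdot+c)-\hH\|$. Problem~3 of \cite{NY} asks for
an upper bound of $\varkappa(H)$ when $H$ is quasimonic and $\Sigma$ is
normalized. That paper contains an explicit answer in one variable and an
existential one in two.

Glutsyuk \cite{Gl} found the first explicit bound in two variables. In his
normalization it is $c^{-13n^4}n^{64n^4}$, where $c\le1$ measures the
separation of the linear factors of $\hH$.

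\begin{Thm}\label{nonhom}
Let $H$ be a polynomial of degree $m\ge k+2$ in $k\ge2$ variables, with
all critical values in the closed unit disk, and suppose that
\begin{equation}\label{quasi}
 |\nabla\hH(z)|\ge\max_i|z_i|^{m-1},\qquad z\in\C^k .
\end{equation}
Then $\varkappa(H)\le C_k^{\,m}\,\|\hH\|^{k(k+1)}$, where $C_k$ depends
only on $k$.
\end{Thm}

Quasimonic Hamiltonians satisfy \eqref{quasi} by \cite[\S5.1]{NY}, so for
them $\varkappa(H)\le C^n\|\hH\|^6$ when $n\ge3$. In the terms of
\cite{Gl}, exponents of order $n^4$ are replaced by exponents of order
$n$. Example~\ref{sharp} shows that both an exponential factor and a power
of $\|\hH\|$ are necessary.

\subsection{The univariate paradigm and sources of the method}
If a monic polynomial $p(x)$ of degree $m$ has its critical values in the
unit disk, then the root $x(t)$ of $p(x)=t$ is a univalent function of
$t^{1/m}$ for $|t|>1$. The positivity of $\int_{|p|<1}|P'(x)|^2$, written
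in terms of the Laurent coefficients of $P(x(t))$, is the area theorem.
Applied to the Faber polynomials $P$, it gives the Grunsky inequalities
\cite[Ch.~3]{Po}.

We follow this pattern in \S\S\ref{twisted}--\ref{area}. Our analog of the
Faber polynomials is a good basis in the sense of \cite{Sai}, selected, as
there, by the Hodge decomposition. To avoid residues at infinity we first
apply the classical Euler transform. The new difficulty is that in two
variables the Hermitian form in the area theorem is indefinite. We
overcome it by the Schwarz lemma and a duality argument. Hodge norms are
also the main tool of \cite{DLS}, where they are applied to Wronskians.

The proof of Theorem~\ref{nonhom} in \S\ref{spread} is independent of the
rest. It combines the curvature argument of Griffiths and Schmid \cite{GS}
with the Ohsawa--Takegoshi theorem, used in the spirit of Demailly and
Koll\'ar \cite{DK}.

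\section{Twisted periods}\label{twisted}

\subsection{Notations and conventions}
Until \S\ref{spread}, $H$ is as in Theorem~\ref{main} and
\[
 m=n+1,\qquad \zeta=e^{2\pi i/m},\qquad
 \gamma=1-\tfrac1{2m},\qquad \gamma'=1+\tfrac1{2m}.
\]
For $t\notin\Sigma$ consider the affine surface
\[
 W_t=\{(x,y,w): w^{2m}=t-H(x,y)\ne0\}.
\]
It is an unramified cyclic cover of the complement in $\C P^2$ of two
smooth transversal curves, the closure of $\{H=t\}$ and the line at
infinity. Let $\cV_t$ and $\cV'_t=\overline{\cV_t}$ be the subspaces of
$H^2(W_t,\C)$ on which the map $w\mapsto e^{\pi i/m}w$ acts by
$e^{\pi i/m}$ and $e^{-\pi i/m}$ respectively. They form flat bundles over
$\C\smallsetminus\Sigma$. A form $\Omega\in\Lambda^2$ defines
single-valued holomorphic sections of these bundles:
\begin{align*}
 [\Omega]&=\text{the class of }w^{1-2m}\Omega=(t-H)^{-\gamma}\Omega,\\
 [\Omega]'&=\text{the class of }w^{-1-2m}\Omega=(t-H)^{-\gamma'}\Omega .
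\end{align*}
The differentials of $(t-H)^{-\gamma}\omega$ and $(t-H)^{1-\gamma}\omega$
have zero classes. Hence
\begin{equation}\label{ident}
 \frac{d}{dt}[dH\wedge\omega]=[d\omega],\qquad
 [H\,d\omega]=t[d\omega]-(1-\gamma)[dH\wedge\omega]
\end{equation}
for every $\omega\in\Lambda^1$. The same identities hold with primes.

\subsection{The Hermitian form}
\begin{Prop}\label{hodge}
The space $\cV_t$ has dimension $\mu$ and carries the flat nondegenerate
Hermitian form $\herm\phi\psi=\int\phi\wedge\bar\psi$. The classes
$[\Omega]$ with $\deg\Omega<m$ form a maximal positive subspace $\cF_t$.
For such $\Omega=P\,dx\wedge dy$,
\begin{equation}\label{L2}
 \herm{[\Omega]}{[\Omega]}=8m\int_{\C^2}|P|^2\,|t-H|^{-2\gamma}.
\end{equation}
\end{Prop}

\begin{proof}
The space $\cV_t$ is the cohomology of $\{H\ne t\}$ with coefficients in a
local system of rank one. Its monodromy around each of the two boundary
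curves is nontrivial, since $\gamma$ and $m\gamma$ are not integers.
Therefore the cohomology with and without compact supports coincide
\cite{EV}. As the surface is affine, Poincar\'e duality shows that this
cohomology is concentrated in degree two and that the form is
nondegenerate. The dimension equals the Euler characteristic
$1-(1-\mu)=\mu$.

Let $Y$ be a smooth projective equivariant compactification of $W_t$. By
means of compact supports, $\cV_t$ embeds into $H^2(Y,\C)$ compatibly with
the Hodge decomposition. In the corresponding eigenspace of $H^2(Y,\C)$ it
is the orthogonal complement of the kernel of restriction to $W_t$, and
this kernel has type $(1,1)$. Thus the $(2,0)$-parts of $\cV_t$ and
$\cV'_t$ consist of all square integrable holomorphic 2-forms on $W_t$
with the respective eigenvalue.

For $\cV_t$ these are the forms $w^{1-2m}\Omega$ with
$\Omega\in\Lambda^2$ and $\deg\Omega<m-\frac12$. For $\cV'_t$ they would
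be $w^{-1}\Omega$ with $\deg\Omega<\frac12$, so there are none. Hence
$\cV_t$ is the sum of $\cF_t$ and a part of type $(1,1)$. The latter is
orthogonal to an invariant K\"ahler class, and so is negative definite by
the Hodge index theorem.
\end{proof}

The flat bilinear pairing $(\phi,\xi)=\int\phi\wedge\xi$ makes $\cV'$ dual
to $\cV$. We equip $\cV'$ with the Hermitian form of the \emph{opposite}
sign, $\herm\xi\eta=-\int\xi\wedge\bar\eta$. Then the annihilator
$\cF'=\overline{\cF^\perp}$ of $\cF$ is a holomorphic subbundle of $\cV'$
with maximal positive fibers.

\subsection{Expansions at infinity}
Put $t=\tau^{-m}$ and $H_\tau(x,y)=\tau^mH(x/\tau,y/\tau)$. The map
$(x,y,w)\mapsto(\tau x,\tau y,t^{-1/2m}w)$ takes $W_t$ to the surface
$\{w^{2m}=1-H_\tau\ne0\}$. These surfaces form a topologically trivial
family over the whole disk $|\tau|<1$, with $H_0=\hH$. Let $V$ and $V'$ be
the two eigenspaces for $\tau=0$, and let $T$ be the operator induced on
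them by $(x,y)\mapsto(\zeta x,\zeta y)$. It preserves the Hermitian forms.
For $|t|>1$ we get a convergent expansion
\begin{equation}\label{exp}
 [\Omega]=\sum_{b\le\deg\Omega}u_b\,t^{b/m-\gamma},\qquad
 b\in\Z,\quad u_b\in V,\quad Tu_b=\zeta^bu_b ,
\end{equation}
and similarly with primes. The condition $Tu_b=\zeta^bu_b$ says exactly
that a series of this kind is a single-valued section. The leading
coefficient is the class at $\tau=0$ of the principal part of $\Omega$. By
the binomial formula for $(1-H_\tau)^{-\gamma}$, each $u_b$ depends
polynomially on the coefficients of $H-\hH$.

Let $V^+\subset V$ be the maximal positive subspace given by
Proposition~\ref{hodge} for $\hH$, and let $V^-$ be its orthogonal
complement. Denote by $V_a$ the $\zeta^a$-eigenspace of $T$ in $V^+$ if
$0\le a<m$, and in $V^-$ if $m\le a<2m$. For other $a$ put $V_a=0$. Let
$B$ be the operator equal to $a/m$ on $V_a$. Reversing the sign of the
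form on $V^-$ gives a Hilbert norm $|\cdot|$ on $V$, in which the $V_a$
are mutually orthogonal. In the same way the decomposition
$V'^{\pm}=\overline{V^\mp}$ gives a Hilbert norm on $V'$.

The graded space $J=\Lambda^2/d\hH\wedge\Lambda^1$ has dimension $\mu$ and
lies in degrees $2,\dots,2m-2$.

\begin{Lem}\label{grading}
Homogeneous forms representing a basis of $J$ give bases of $V$ and of
$V'$. The classes in $V$ of the homogeneous forms of degree $b$ fill
$V_b\oplus V_{b-m}\oplus V_{b-2m}\oplus\cdots$, and projection to the
first summand induces an isomorphism $J_b\to V_b$.
\end{Lem}

\begin{proof}
Take $H=\hH$ and let $d\omega$ be homogeneous of degree $b$, with class
$u$. Then $[d\omega]=ut^{b/m-\gamma}$. Differentiating in $t$ shows that
the class of $(1-\hH)^{-\gamma-j}d\omega$ is a multiple of $u$ for each
$j\ge0$. By the algebraic de Rham theorem, polynomial forms therefore span
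$V$. By \eqref{ident}, the classes of $d\hH\wedge\omega$ and of
$\hH\,d\omega$ are nonzero multiples of $u$. Induction on the degree shows
that a basis of $J$ spans $V$, and hence is a basis of $V$. The same
applies to $V'$.

For $b<m$ the assertion on forms of degree $b$ follows from the definition
of $V^+$. For $b\ge m$, every basic form of degree congruent to $b$ modulo
$m$ has degree $\le b$. Multiplying such forms by powers of $\hH$, we
obtain the entire $\zeta^b$-eigenspace. Finally, the maps $J_b\to V_b$ are
well defined and surjective, so they are bijective by dimension.
\end{proof}

\section{Derivation of the Picard--Fuchs system}

\subsection{Faber forms}
A term $u\,t^{a/m+j-\gamma}$ with $u\in V_a$ will be said to have
\emph{level} $j$. For $v\in V_a$ choose, linearly in $v$, a homogeneous
form of degree $a$ with class $v$. By Lemma~\ref{grading}, the part of
level $\ge0$ of any term $u_bt^{b/m-\gamma}$ in its expansion \eqref{exp}
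is the leading term of a homogeneous form of degree $b$. Subtract these
forms successively for $b=a-1,\dots,2$, and extend the result by linearity
to all $v\in V$. We obtain the \emph{Faber forms} $\Omega_v=d\omega_v$,
with
\begin{equation}\label{faber}
 [\Omega_v]=t^{B-\gamma}\bigl(v+t^{-1}\Xi v+O(t^{-2})\bigr).
\end{equation}
Here $\Xi$ is a linear operator on $V$, depending polynomially on $H-\hH$.
We take the primitives $\omega_v$ linear in $v$, and of degree $a$ for
$0\ne v\in V_a$.

The principal parts of the Faber forms span $J$. Induction on the degree
therefore gives, for every $\Omega\in\Lambda^2$, a division with remainder
\begin{equation}\label{div}
 \Omega=\Omega_u+dH\wedge\eta,\qquad u\in V,\quad
 \deg\eta\le\deg\Omega-m .
\end{equation}
Since $\Lambda^2/dH\wedge\Lambda^1$ has dimension $\mu$, the map
$v\mapsto\Omega_v$ identifies it with $V$.

\subsection{The system}
The eigenvalues of $B-\gamma$ have modulus at least $\frac1{2m}$. Put
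\begin{equation}\label{AK}
 K=(B-\gamma)^{-1}\Xi,\qquad A=(B-1)K-KB .
\end{equation}

\begin{Prop}\label{system}
For every $v\in V$,
\begin{equation}\label{rel}
 H\,\Omega_v\equiv\Omega_{Av}+dH\wedge\omega_{Bv}
 \pmod{dH\wedge d\Lambda^0}.
\end{equation}
\end{Prop}

\begin{proof}
Let $v\in V_a$. Applying \eqref{div} three times, we write
\[
 H\Omega_v-dH\wedge\omega_{Bv}=\Omega_{u_0}+dH\wedge\eta_1,\qquad
 d\eta_1=\Omega_{u_1}+dH\wedge\eta_2,\qquad d\eta_2=\Omega_{u_2}.
\]
The process stops because $\deg\eta_2\le a-m<m$. The exponents in
\eqref{exp} are never integers. Thus, by \eqref{ident},
$[dH\wedge\omega]$ is the termwise primitive $\int[d\omega]$, and
\begin{equation}\label{levels}
 [H\Omega_v]-\frac am\int[\Omega_v]
 =[\Omega_{u_0}]+\int[\Omega_{u_1}]+\iint[\Omega_{u_2}].
\end{equation}
The second identity in \eqref{ident} shows that multiplication of a form
by $H$ turns a term $ut^{\beta-\gamma}$ into $\beta\int ut^{\beta-\gamma}$.
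So the left side of \eqref{levels} arises from \eqref{faber} by
multiplying each term by $\beta-a/m$ and integrating. The leading term
disappears. What remains has levels $\le0$, and its coefficient of level
zero is
\[
 (B-\gamma)^{-1}(B-1-a/m)\,\Xi v=Av .
\]
Comparing the levels $2,1,0$ in this order gives $u_2=u_1=0$ and $u_0=Av$.
Hence $\eta_2=dF$ and $\eta_1=-F\,dH+dG$ for some polynomials $F,G$. This
proves \eqref{rel}.
\end{proof}

By the Gelfand--Leray formula, the integrals $I_v=\oint\omega_v$ satisfy
\[
 t\dot I_v=\dot I_{Av}+I_{Bv}.
\]
Let $v$ run over a union of orthonormal bases of the spaces $V_a$. We get
the system \eqref{pf}, whose matrices are the transposes of those of $A$
and $B$. Since $\|A\|\le3\|K\|$, Theorem~\ref{main} is reduced to the
inequality
\begin{equation}\label{goal}
 \|K\|\le33\,m^2 .
\end{equation}

\subsection{Behavior at the singular points}
For fixed $\hH$ the operator $K$ is continuous in $H$. Replace $H$ by
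$H_\tau$ with $\tau<1$ close to $1$, and add a small generic linear
function. Thus in proving \eqref{goal} we may and will assume that
\emph{$H$ has $\mu$ distinct critical values $t_j$, all in the open unit
disk}. All expansions then converge in a neighborhood of $|t|=1$.

\begin{Lem}\label{local}
In a flat frame on a sector with vertex $t_j$, every section $[\Omega]$ is
bounded and every section $[\Omega]'$ is $O(|t-t_j|^{-1/2m})$.
\end{Lem}

\begin{proof}
By \eqref{rel}, $A$ is multiplication by $H$ in
$\Lambda^2/dH\wedge\Lambda^1$. Its eigenvalues are the $t_j$, and they are
simple. Hence \eqref{pf} has a simple pole at $t_j$ with residue $\Pi B$,
where $\Pi$ is a projector of rank one. The integrals over the cycle
vanishing at $t_j$ form a holomorphic solution that vanishes at $t_j$. The
zero is simple, since $dx\wedge dy$ is a Faber form. Therefore
$\operatorname{tr}\Pi B=1$.

By \eqref{ident} and \eqref{rel}, the sections $[dH\wedge\omega_v]$
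satisfy the same system with $B+1-\gamma$ in place of $B$. Its residue has
rank one and trace $2-\gamma\notin\Z$. So these sections have the form
$h_1+(t-t_j)^{2-\gamma}h_2$ with holomorphic $h_1,h_2$, and likewise with
primes. Differentiation proves the lemma for the Faber forms. By
\eqref{div}, all other sections are sums of these and of their iterated
primitives.
\end{proof}

\section{The area theorem and bounds for the matrix norms}\label{area}

\subsection{The area theorem}
From now on we write the expansions in both bundles as
\[
 \phi=\sum_\sigma\phi_\sigma t^{\sigma-1},\qquad
 \sigma\in\tfrac1m(\Z+\tfrac12).
\]
In particular $|\sigma|\ge\frac1{2m}$. The index $b$ of \eqref{exp}
corresponds to $\sigma=(b+\frac12)/m$ in $\cV$, and to
$\sigma=(b-\frac12)/m$ in $\cV'$.

\begin{Lem}\label{areathm}
If $\phi=[\Omega]$ or $\phi=[\Omega]'$, then
\begin{equation}\label{areaeq}
 \frac1\pi\int_{|t|<1}\herm\phi\phi
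 =\sum_\sigma\frac{\herm{\phi_\sigma}{\phi_\sigma}}{\sigma}.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{ident}, $\phi$ has a single-valued primitive $\psi$ of the same
kind, with expansion $\sum\phi_\sigma t^\sigma/\sigma$. The 1-form
$\herm\phi\psi\,dt$ is single-valued, and its differential is
$\herm\phi\phi\,d\bar t\wedge dt$. Apply the Stokes formula. By
Lemma~\ref{local}, circles of radius $r$ around the $t_j$ contribute
$O(r^{1-1/m})$. On the unit circle, run $m$ times, the products of terms
with different $\sigma$ integrate to zero.
\end{proof}

\subsection{An inequality of Grunsky type}
Over the disk $|\tau|\le1$ the fibers of $\cF$ form a holomorphic family
of maximal positive subspaces of $V$. They are therefore the graphs of
contractions $Z(\tau)\colon V^+\to V^-$, holomorphic in $\tau$, with
$Z(0)=0$. By the Schwarz lemma, $\|Z(\tau)\|\le|\tau|$. For $|t|\ge1$
every section decomposes uniquely as
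\begin{equation}\label{dec}
 \phi=f+Zf+g,\qquad f(t)\in V^+,\quad g(t)\in V^- .
\end{equation}
All three summands are single-valued sections, because $V^\pm$ are
$T$-invariant. The same applies to $\cF'\subset\cV'$. For any series $f$
we denote by $f_+$ its part with $\sigma>0$, and put
\[
 \|f\|^2=\sum_\sigma|f_\sigma|^2,\qquad
 N(f)^2=\sum_{\sigma<0}\frac{|f_\sigma|^2}{\sigma^2}.
\]

\begin{Lem}\label{grunsky}
Let $\phi=[\Omega]$ or $\phi=[\Omega]'$, and suppose that the left side of
\eqref{areaeq} is at least $-M$. Then
\begin{equation}\label{gr1}
 N(f)^2\le6mM+28m^2\|f_+\|^2+48m^2\|g\|^2 .
\end{equation}
If $\phi$ is a section of $\cF$ or of $\cF'$, then
\begin{equation}\label{gr2}
 N(f)^2\le12m^2\|f_+\|^2 .
\end{equation}
\end{Lem}

\begin{proof}
Put $u=Zf$. Multiplication by $Z$ does not increase the norm $\|\cdot\|$,
which is the $L^2$-norm on the circle $|\tau|=1$. Since $Z(0)=0$, the
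coefficients $u_\sigma$ with $\sigma\ge s$ depend only on the $f_\sigma$
with $\sigma\ge s+\frac1m$. Truncating $f$, we get
\begin{equation}\label{causal}
 \sum_{\sigma\ge s}|u_\sigma|^2\le\sum_{\sigma\ge s+1/m}|f_\sigma|^2
 \qquad\text{for all }s .
\end{equation}
Taking positive combinations of these inequalities, we find that
\[
 \sum\rho(\sigma)|u_\sigma|^2\le\sum\rho(\sigma-\tfrac1m)|f_\sigma|^2
\]
for every nondecreasing weight $\rho\ge0$. Let $\rho=1/|\sigma|$ for
$\sigma<0$ and $\rho=2m$ for $\sigma>0$. The weights $\rho$ and $\rho^2$
give
\begin{equation}\label{weights}
\begin{aligned}
 \sum_{\sigma<0}\frac{|u_\sigma|^2}{|\sigma|}
 &\le2m\|f_+\|^2+\sum_{\sigma<0}\frac{|f_\sigma|^2}{|\sigma|+1/m},\\
 N(u)^2&\le4m^2\|f_+\|^2+N(f)^2 .
\end{aligned}
\end{equation}
Now $\herm{\phi_\sigma}{\phi_\sigma}=|f_\sigma|^2-|u_\sigma+g_\sigma|^2$,
so \eqref{areaeq} implies
\[
 \sum_{\sigma<0}\frac{|f_\sigma|^2}{|\sigma|}
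 \le M+2m\|f_+\|^2+\sum_{\sigma<0}\frac{|u_\sigma|^2}{|\sigma|}
 +2N(u)\|g\|+2m\|g\|^2 .
\]
Insert the first inequality \eqref{weights} and use
$\frac1{|\sigma|}-\frac1{|\sigma|+1/m}\ge\frac1{3m\sigma^2}$. The result
is
\[
 N(f)^2\le3mM+12m^2\|f_+\|^2+6mN(u)\|g\|+6m^2\|g\|^2 .
\]
For sections of $\cF$ or $\cF'$ we have $g=0$ and may take $M=0$, which
gives \eqref{gr2}. In general
$6mN(u)\|g\|\le\frac12N(u)^2+18m^2\|g\|^2$, and the second inequality
\eqref{weights} yields \eqref{gr1}.
\end{proof}

\subsection{Duality}
For the rest of this section fix $v=v^++v^-\in V^+\oplus V^-$ with
$|v|=1$, and let \eqref{dec} be the decomposition of $\phi=[\Omega_v]$.
The terms of level $j$ have $j<\sigma<j+1$ if their coefficient lies in
$V^+$, and $j+1<\sigma<j+2$ if it lies in $V^-$. Thus \eqref{faber} shows
that $f_+=t^{B-\gamma}v^+$, so that $\|f_+\|\le1$ and $Zf$ has only terms
with $\sigma<1$. Consequently the part of $g$ with $\sigma>1$ is
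$t^{B-\gamma}v^-$. It has norm at most $1$ and lies in the range
$1<\sigma<2$.

\begin{Lem}\label{dual}
$\|g\|^2\le13m^2$.
\end{Lem}

\begin{proof}
For any $\Omega,\Theta\in\Lambda^2$ the function $([\Omega],[\Theta]')$ is
single-valued. By Lemma~\ref{local} its singularities are removable. By
\eqref{exp} it is a polynomial in $t$ of degree at most
$(\deg\Omega+\deg\Theta)/m-2$. In particular it vanishes if
$\deg\Omega<m$ and $\deg\Theta\le m$.

Hence $[\Theta]'$ is a section of $\cF'$ whenever $\deg\Theta\le m$, and
its leading coefficient lies in $V'^+$. The ideal $d\hH\wedge\Lambda^1$
begins in degree $m+1$. By Lemma~\ref{grading}, these leading coefficients
therefore span a space of dimension
$\binom m2=\mu-\binom{m-1}2$, which is all of $V'^+$.

By \eqref{ident}, the sections $t^j[\Theta]'$ of $\cF'$, $j\ge0$, are
again classes of polynomial forms. Their leading terms exhaust the
single-valued terms with coefficient in $V'^+$ and $\sigma>0$. So by
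successive subtraction we can find a section $\xi$ of $\cF'$, which is the
class of a polynomial form, and whose $V'^+$-component $f'$ has any
prescribed finite single-valued part $f'_+$.

The section $\xi$ annihilates $f+Zf$, and $V'^-$ annihilates $V^-$. Thus
$(\phi,\xi)=(g,f')$. This function is a polynomial, so its coefficient of
$t^{-1}$ vanishes: $\sum_\sigma(g_\sigma,f'_{1-\sigma})=0$. By
\eqref{gr2},
\[
 \Bigl|\sum_{\sigma<1}(g_\sigma,f'_{1-\sigma})\Bigr|
 =\Bigl|\sum_{1<\sigma<2}(g_\sigma,f'_{1-\sigma})\Bigr|
 \le N(f')\le\sqrt{12}\,m\,\|f'_+\| .
\]
Take $f'_{1-\sigma}=\bar g_\sigma$ for finitely many $\sigma<1$, and zero
for the other $\sigma<1$. This choice satisfies the eigenvalue condition
of \eqref{exp}. It gives $\sum_{\sigma<1}|g_\sigma|^2\le12m^2$, whence
$\|g\|^2\le12m^2+1$.
\end{proof}

\subsection{The negative part of the area}
\begin{Lem}\label{neg}
For $\phi=[\Omega_v]$, the left side of \eqref{areaeq} is at least
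$-4m\|g\|^2$.
\end{Lem}

\begin{proof}
On $\C\smallsetminus\Sigma$ define the smooth function
\[
 q(t)=\max_{\chi\in\cF_t}\bigl(-\herm{\phi+\chi}{\phi+\chi}\bigr)
 =-\herm\phi\phi+\max_{0\ne\chi\in\cF_t}
 \frac{|\herm\phi\chi|^2}{\herm\chi\chi}.
\]
Clearly $\herm\phi\phi\ge-q$. We claim that $q$ is subharmonic. Given
$t_0$, choose a local holomorphic section $\chi$ of $\cF$ so that
$\psi=\phi+\chi$ and $\dot\psi$ are both orthogonal to $\cF_{t_0}$ at
$t_0$. Then $q\ge-\herm\psi\psi$, with equality at $t_0$. Hence
$\Delta q(t_0)\ge-4\herm{\dot\psi}{\dot\psi}\ge0$.

Next, $q$ is bounded near $\Sigma$. Indeed, in the second formula let
$\chi=[\Omega]$, where $\Omega$ ranges over a sphere in the space of forms
of degree $<m$. The numerator and $\herm\phi\phi$ are bounded by
Lemma~\ref{local}, and the denominator is bounded from below by
\eqref{L2}. So $q$ extends to a subharmonic function on $\C$. Its mean
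over the unit disk is at most its mean over the circle $|t|^2=e$.

On this circle $1-|\tau|^2=1-e^{-1/m}\ge\frac1{m+1}$, and \eqref{dec}
gives
\[
 q=\max_{p\in V^+}\bigl(|g+Zp|^2-|p|^2\bigr)
 \le\frac{|g(t)|^2}{1-|\tau|^2}\le(m+1)|g(t)|^2 .
\]
The mean of $|g(t)|^2$ over the circle is
$\sum|g_\sigma|^2e^{\sigma-1}\le e\|g\|^2$. Finally, $e(m+1)\le4m$ for
$m\ge3$.
\end{proof}

\subsection{Demonstration of Theorem~\ref{main}}
By Lemmas~\ref{grunsky}--\ref{neg},
\[
 N(f)^2\le28m^2+72m^2\|g\|^2\le(31m^2)^2 .
\]
The component of $\Xi v$ in $V_a$ enters \eqref{faber} with
$\sigma=a/m-\gamma$. So the component of $Kv$ in $V_a$ is the same vector
divided by $\sigma$.

For $a<m$ we have $\sigma<0$, and this component is $f_\sigma/\sigma$.
Hence $|(Kv)^+|\le N(f)\le31m^2$. For $a\ge m$ we have $\sigma>0$, and
this component is $(Zf+g)_\sigma/\sigma$. By \eqref{causal} and
Lemma~\ref{dual},
\[
 |(Kv)^-|\le2m\bigl(\|f_+\|+\|g\|\bigr)\le2m(1+\sqrt{13}\,m)\le8m^2 .
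\]
Since $31^2+8^2<33^2$, this proves \eqref{goal} and the theorem. \qed

\section{Critical values of polynomials}\label{spread}

Now let $H$ be as in Theorem~\ref{nonhom}. Put
\[
 H_\tau(z)=\tau^mH(z/\tau),\qquad
 E_\tau=\{z\in\C^k:|H_\tau(z)|\le1\},\qquad \nu=\vol E_0 .
\]
The letters $c,C$ denote positive constants that depend only on $k$. We
shall find $\tau$ for which $E_\tau$ has large volume and small moment of
inertia. A Remez-type inequality then bounds $H_\tau$.

\subsection{A Schwarz lemma independent of the rank}
The next lemma is a variant of a result from \cite{GS}. We include the
proof because the constant must not depend on the rank.

\begin{Lem}\label{schwarz}
Consider a polarized variation of Hodge structure over the disk
$|\tau|<1$ with Hodge bundles $\mathcal E^0,\dots,\mathcal E^{k-1}$. The
Hodge norm of any flat section $e$ satisfies $|e|_\tau^2\le3^k|e|_0^2$ for
$|\tau|\le\frac12$.
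\end{Lem}

\begin{proof}
Let $\theta_p\colon\mathcal E^p\to\mathcal E^{p-1}$ be induced by
$\partial/\partial\tau$. Put $a_p=\|\theta_p\|^2$, with $a_0=a_k=0$, and
$u=\max_{0<p<k}a_p/(p(k-p))$. We use Griffiths' curvature formula
\cite{GS,Sch}. At a point where a holomorphic section $s$ of
$\mathcal E^p$ has unit length and zero Chern derivative, it reads
\[
 \partial_\tau\partial_{\bar\tau}\log|s|^2
 =|\theta_{p+1}^*s|^2-|\theta_ps|^2 .
\]
For the dual bundle the sign is reversed.

Take a point where $u>0$ and the maximum is attained at $p$. Choose
sections $s$ of $\mathcal E^p$ and $s^*$ of $(\mathcal E^{p-1})^*$ as
above, which realize the norm of $\theta_p$ at this point. The function
\[
 \tilde u=\frac{|s^*(\theta_ps)|^2}{p(k-p)\,|s|^2|s^*|^2}
\]
touches $u$ from below, and at the chosen point
\[
 \partial_\tau\partial_{\bar\tau}\log\tilde u
 \ge2a_p-a_{p-1}-a_{p+1}\ge2u .
\]
The Ahlfors lemma with supporting metrics gives $u\le(1-|\tau|^2)^{-2}$.
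Hence $\|\theta\|\le\frac k2(1-|\tau|^2)^{-1}$. The flat connection
differs from the Chern connection by $\theta\,d\tau+\theta^*d\bar\tau$, so
$\bigl|d\log|e|\bigr|\le k\,|d\tau|/(1-|\tau|^2)$. It remains to integrate
along a radius.
\end{proof}

\subsection{Close critical values imply large volume}
\begin{Lem}\label{volume}
If $0<|\tau|\le\frac14$, then $\vol E_\tau\ge c\nu$.
\end{Lem}

\begin{proof}
For $|s|<1$ the projective closures of the hypersurfaces $\{H_s=1\}$ are
smooth. Their primitive middle cohomology is a variation as in
Lemma~\ref{schwarz}. Since $m>k$, the Gelfand--Leray form
$\phi(s)=dz_1\wedge\dots\wedge dz_k/dH_s$ is holomorphic on the closure,
and its Hodge norm is its $L^2$-norm.

Let $e$ be the flat section equal to $\phi(0)$ at the origin. The flat
Hermitian pairing of $\phi(s)$ with $e$ is holomorphic in $s$. Its modulus
is at most $|\phi(s)|_s|e|_s$, with equality at $s=0$. By the mean value
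inequality and Lemma~\ref{schwarz}, the mean of $|\phi(s)|^2_s$ over any
circle $|s|=r\le\frac12$ is at least $3^{-k}|\phi(0)|_0^2$.

The push-forward of the Lebesgue measure by $H$ has the density
$|t|^{2k/m-2}|\phi(t^{-1/m})|^2$, up to a normalizing constant. For $\hH$
the same holds with $\phi(0)$. Therefore
\begin{align*}
 \vol\{2^m\le|H|\le|\tau|^{-m}\}
 &\ge3^{-k}\vol\{2^m\le|\hH|\le|\tau|^{-m}\}\\
 &=3^{-k}\nu\,(|\tau|^{-2k}-2^{2k}).
\end{align*}
Since $\vol E_\tau=|\tau|^{2k}\vol\{|H|\le|\tau|^{-m}\}$, the lemma
follows.
\end{proof}

\subsection{Moments of inertia}
\begin{Lem}\label{moment}
We have $\|\hH\|^{-2k/m}\le\nu\le C$. Moreover, there are $z_0\in\C^k$ and
$\tau$ with $\frac18\le|\tau|\le\frac14$ such that
$\int_{E_\tau}|z-z_0|^2\le C$.
\end{Lem}

\begin{proof}
The set $E_0$ contains the polydisk of radius $\|\hH\|^{-1/m}$, which
gives the lower bound for $\nu$.

By \eqref{quasi}, at each point with $r\le\max|z_j|\le2r$ some derivative
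$\partial\hH/\partial z_i$ has modulus at least $r^{m-1}/\sqrt k$. On a
line parallel to the $z_i$-axis, such points of $E_0$ have area at most
$\pi mk\,r^{2-2m}$, because they cover the unit disk at most $m$ times.
Summing over $i$ and over $r=2,4,8,\dots$, and using $m\ge k+2$, we get
\[
 \int_{E_0}(1+|z|^2)\le C+Cm\sum_{j\ge1}4^{j(k+1-m)}\le C .
\]
In particular $\nu\le C$.

On $D=\C^k\times\{|\tau|<\frac14\}$ consider the plurisubharmonic weight
\[
 \varphi=\tfrac{2(k+2)}m\,\log^+|H_\tau(z)| .
\]
By homogeneity,
$\int_{\tau=0}|z_i|^2e^{-\varphi}=(k+2)\int_{E_0}|z_i|^2\le C$. The
Ohsawa--Takegoshi theorem \cite{OT} states that every holomorphic function
on $\{\tau=0\}$ extends holomorphically to $D$, with the integral of its
squared modulus against $e^{-\varphi}$ increased by at most an absolute
factor. Let $F_i$ be such an extension of $z_i$.

The domain $D$ and the weight $\varphi$ are invariant under the rotations
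$(z,\tau)\mapsto e^{i\alpha}(z,\tau)$. Averaging over them, we may replace
$F_i$ by its linear part $z_i-c_i\tau$ without increasing the integral.
Since $\varphi=0$ for $z\in E_\tau$,
\[
 \int_{|\tau|<1/4}\ \int_{E_\tau}\sum_i|z_i-c_i\tau|^2\le C .
\]
So the inner integral is at most $C$ for some $\tau$ in the required
annulus.
\end{proof}

\subsection{Demonstration of Theorem~\ref{nonhom}}
Take $\tau$ and $z_0$ from Lemma~\ref{moment}. By Lemma~\ref{volume} and
the Chebyshev inequality, a part $E$ of $E_\tau$ of volume $\ge c\nu$ lies
in the ball $Q$ with center $z_0$ and radius $R=C\nu^{-1/2}$. As
$\nu\le C$, we may assume $R\ge\sqrt k$.

Let $z_1$ be a maximum point of $|H_\tau|$ on $Q$. Integration in polar
coordinates around $z_1$ gives a complex line through $z_1$ that meets $E$
in a set of area $\ge c\nu R^{2-2k}$. On this line $H_\tau$ is a
polynomial $p(s)$ of degree $\le m$, where $s=0$ corresponds to $z_1$. We
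have $|p|\le1$ on a subset $S$ of the disk $|s|\le r=2R$, of relative area
$\delta\ge c\nu^{k+1}$.

Suppose that $p$ has $l$ roots $a$ with $|a|\le2r$. P\'olya's inequality
says that a monic polynomial of degree $l$ has modulus $\le\varepsilon^l$
on a set of area at most $\pi\varepsilon^2$. Hence the product of $|s-a|$
over these roots has supremum at least $(r\sqrt\delta)^l$ on $S$, while at
$s=0$ it is at most $(2r)^l$. For the other roots, $|s-a|\ge|a|/2$ on $S$.
Therefore
\[
 \max_Q|H_\tau|=|p(0)|\le(4/\delta)^{m/2}
 \le C^m\nu^{-m(k+1)/2}\le C^m\|\hH\|^{k(k+1)} .
\]
Since $H(z)=\tau^{-m}H_\tau(\tau z)$, the same bound, multiplied by $8^m$,
holds for $H$ on the unit polydisk centered at $z_0/\tau$. The Cauchy
inequalities bound each of the at most $2^{m+k}$ Taylor coefficients of
$H$ at this point. \qed

\subsection{The order of growth cannot be improved}
\begin{Ex}\label{sharp}
Let $P_m(u+u^{-1})=u^m+u^{-m}$ be the monic Chebyshev polynomial, and let
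\[
 H=\bigl(P_m(\lambda x)+y^m\bigr)/m,\qquad\lambda\ge1 .
\]
Condition \eqref{quasi} holds, and the critical values are $\pm2/m$.

Let $\lambda=1$. Every closed disk of radius one contains a point
$x=u+u^{-1}$ with $|\operatorname{Im}x|\ge1$, and hence with
$|u|\ge(1+\sqrt5)/2$. At this point $H_x=(u^m-u^{-m})/(u-u^{-1})$ is
exponentially large. So $\varkappa(H)$ grows exponentially with $m$.

Now fix $m$ and let $\lambda\to\infty$. After the shift $x\mapsto x+a$,
the coefficients of $x^{m-1}$ and $x^{m-2}$ are $\lambda^ma$ and
$\frac{m-1}2\lambda^ma^2-\lambda^{m-2}$. For large $\lambda$ one of them
has modulus at least $\frac12\lambda^{m-2}$, whatever $a$ is. So
$\varkappa(H)$ grows at least like $\|\hH\|^{1-2/m}$.
\end{Ex}

\subsection{Discussion}
The two theorems separate two effects of a degenerating principal part.
The coefficients of $H$ may grow, though no faster than a fixed power of
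$\|\hH\|$. The systems \eqref{pf} written for the Faber forms stay in a
compact set. Any explosion of the system for monomial forms thus comes
from the choice of forms. We do not know whether the factor $(n+1)^2$ in
Theorem~\ref{main} can be replaced by an absolute constant, or whether a
polynomial bound holds in more than two variables.

\end{document}
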